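\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\stat}[2]{\bigskip\noindent{\bf #1}.\quad{\sl #2}\bigskip}
\newcommand{\proof}{\noindent{\it Proof}\qquad}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\wh}{\widehat}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Uniqueness and classification of $p$--adic wavelet bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orthonormal wavelet basis of $L^2(Q_p)$ is shown to have at least
$p-1$ generators. A basis with exactly $p-1$ generators is Kozyrev's
basis up to a unitary matrix and a Fourier multiplier, and therefore
consists of eigenfunctions of the Vladimirov operator. The generators
are only assumed to be square integrable. All multiresolution bases
and all compactly supported bases are classified. For each $n\ge2$
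there is a basis with $n(p-1)$ continuous compactly supported
generators which is not a modification of the Haar basis. The Haar
multiresolution analysis is the only one with an orthogonal scaling
function if and only if $p=2$.
\end{abstract}

\section{Introduction}

We prove a converse to the theorem of Kozyrev \cite{Koz}, who found an
orthonormal basis of eigenfunctions of the Vladimirov operator formed
by shifts and dilations of $p-1$ functions. We show that no
orthonormal wavelet basis of $L^2(Q_p)$ has fewer generators, and that
every basis with $p-1$ generators is Kozyrev's up to two evident
symmetries (Theorem 6). In particular, every single orthonormal wavelet
on $Q_2$ is an eigenfunction of the Vladimirov operator.

For $p=2$ Kozyrev also identified his basis with the real Haar basis
by a change of variable. We show that, up to a Fourier multiplier, the
$p$--adic multiresolution bases with any number of scaling functions
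correspond in this way exactly to the real wavelet bases with
generators supported in $[0,1]$, and we describe them all (Theorem 7).
Some of them are not modifications of the Haar basis (Theorem 9).
Finally, we prove that the Haar multiresolution analysis is the only
one with an orthogonal scaling function if $p=2$, and construct another
one for each odd $p$ (Theorem 11).

Many $p$--adic wavelet bases were constructed after \cite{Koz}, see
\cite{BB}, \cite{SS}, \cite{KSS}, \cite{KS}. Two earlier results are
closest to ours. Albeverio, Evdokimov and Skopina \cite{AES} proved
that a locally constant, compactly supported orthogonal scaling
function generates the Haar multiresolution analysis. Evdokimov and
Skopina \cite{ES} asked whether there are orthonormal wavelet bases not
generated by the Haar analysis. They proved that there are none with
band--limited generators, that is, generators with compactly supported
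Fourier transforms, and that in this class the number of generators is
divisible by $p-1$. Wavelets without compact support are also the
subject of \cite{Evd}, which we were unable to consult. Theorem 6
removes the hypothesis of \cite{ES} when there are at most $p-1$
generators. Theorem 9 shows that it cannot be removed for any larger
multiple of $p-1$. Theorem 11 decides for every $p$ whether the
hypothesis of \cite{AES} can be removed. We do not classify arbitrary
bases with more than $p-1$ generators; what remains open is stated at
the end of Section 3.

We now fix the notation; see \cite{VVZ} for background. The Haar measure
on $Q_p$ is normalized so that $Z_p$ has measure one. A {\it unit disc}
is a coset of $Z_p$, $\Omega$ is the indicator of $Z_p$, and
$\chi(x)=\exp(2\pi i\{x\}_p)$. The Fourier transform and the Vladimirov
operator are given by
$$
\wh f(\xi)=\int_{Q_p}\chi(\xi x)f(x)\,dx,\qquad
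\wh{D^\alpha f}(\xi)=|\xi|_p^\alpha\wh f(\xi),\quad\alpha>0 .
$$
We write $L_E$ for the space of $f\in L^2(Q_p)$ with $\wh f=0$ outside
$E$. Relations between measurable functions hold almost everywhere.

The ring $\Lambda={\bf Z}[1/p]$ lies both in $Q_p$ and in ${\bf R}$.
Inequalities between its elements, and $|b|$, refer to ${\bf R}$. The
set $I_p=\Lambda\cap[0,1)$ represents $Q_p/Z_p$. Put
$$
T_bf(x)=f(x-b),\qquad Af(x)=p^{1/2}f(x/p).
$$
These operators are unitary, $AT_b=T_{pb}A$, and
$$
\wh{T_bf}(\xi)=\chi(b\xi)\wh f(\xi),\qquad
\wh{Af}(\xi)=p^{-1/2}\wh f(p\xi).
$$
Functions $\psi_1,\dots,\psi_r\in L^2(Q_p)$ {\it generate a wavelet
basis}, of {\it rank} $r$, if
\begin{equation}\label{system}
A^jT_a\psi_\nu,\qquad j\in{\bf Z},\quad a\in I_p,\quad\nu=1,\dots,r,
\end{equation}
is an orthonormal basis of $L^2(Q_p)$. By \cite[Theorem 2]{Koz} this
holds for
$$
\theta_k(x)=\chi(kx/p)\Omega(x),\qquad k=1,\dots,p-1 .
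$$
The functions $\wh\theta_k$ are the indicators of the $p-1$ unit discs
which form the sphere $|\xi|_p=p$.

A {\it phase multiplier} is an operator $M$ with
$\wh{Mf}=\tau\wh f$, where $\tau$ is measurable, $|\tau|=1$ and
$\tau(p\xi)=\tau(\xi)$. It is unitary and commutes with $A$, $T_b$ and
$D^\alpha$. Phase multipliers take generators of a wavelet basis to
generators of a wavelet basis, and so do unitary $r\times r$ matrices.

\section{Bases of minimal rank}

We begin with a form of the Parseval identity.

\stat{Lemma 1}{Let $B$ be a disc of radius $p^{-n}$, $f\in L_B$ and
$g\in L^2(Q_p)$. Then
\begin{equation}\label{pars}
\sum_{a\in I_p}|\langle f,A^jT_ag\rangle|^2=
\int|\wh f(\xi)|^2|\wh g(p^j\xi)|^2d\xi,\qquad j\ge-n .
\end{equation}
If $\wh f$ is the indicator of $B$, then
\begin{equation}\label{bessel}
\sum_{a\in I_p}|\langle f,A^jT_ag\rangle|^2\le
p^{-n}\int_{p^jB}|\wh g(\xi)|^2d\xi,\qquad j<-n .
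\end{equation}}

\proof The scalar product is $p^{-j/2}\int u(\xi)\chi(-p^ja\xi)d\xi$,
where $u(\xi)=\wh f(\xi)\overline{\wh g(p^j\xi)}$ is integrable and
supported in $B$. Let $i=\max(j,-n)$. The functions
$p^{-i/2}\chi(t\xi)$, $t\in p^iI_p$, are an orthonormal basis on any
disc of radius $p^i$, and $p^jI_p\subset p^iI_p$. So the sum is at most
$p^{i-j}\int|u|^2$, with equality if $i=j$ (both sides may be
infinite). This gives both statements.

\bigskip

Call a closed subspace $G$ {\it admissible} if the spaces $T_aG$,
$a\in I_p$, are mutually orthogonal, and put
$[G]=\bigoplus_{a\in I_p}T_aG$. If $G={\bf C}g$ we write $[g]$. Each
$f\in[G]$ equals $\sum_aT_af_a$, where $f_a$ is the projection of
$T_{-a}f$ onto $G$. The space
$$
\cS G=\bigoplus_{k=0}^{p-1}T_kAG
$$
is again admissible, and $[\cS G]=A[G]$. Indicators of discs not
containing $0$ are total in $L^2(Q_p)$, so (\ref{bessel}) implies
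\begin{equation}\label{trivial}
\bigcap_{j\in{\bf Z}}A^j[G]=\{0\}\qquad\mbox{if }\dim G<\infty .
\end{equation}

The next two lemmas use the real order on $I_p$. A related use of it
appears in \cite{ES}, in the expansion of $\psi_\nu(x-1)$ over the
basis.

\stat{Lemma 2}{Let $G$ be admissible, $f\in[G]$ and
$c\in\Lambda\cap(0,1]$. Then $T_bf\in[G]$ for all
$b\in\Lambda\cap[0,c]$ if and only if $T_1f_a\in G$ for all
$a\ge1-c$.}

\proof Sufficiency follows from
$$
T_bf=\sum_{a<1-b}T_{a+b}f_a+\sum_{a\ge1-b}T_{a+b-1}T_1f_a .
$$
Conversely, fix $a\ge1-c$, put $b=1-a$ and take
$\varepsilon\in\Lambda\cap(0,b]$. The function $g=T_{b-\varepsilon}f$
lies in $[G]$, and $g_{1-\varepsilon+s}=f_{a+s}$ for
$0\le s<\varepsilon$. The space $[G]$ contains $T_\varepsilon g$ and all
$T_\varepsilon T_tg_t$ with $t<1-\varepsilon$. Hence it contains
$\sum_{0\le s<\varepsilon}T_{1+s}f_{a+s}$. As $\varepsilon\to0$ in
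${\bf R}$ this orthogonal sum tends to $T_1f_a$. So $T_1f_a\in[G]$.
Since $T_1f_a\perp T_tG$ for $0<t<1$, we get $T_1f_a\in G$.

\stat{Lemma 3}{Let $G$ be admissible and $X=[G]$. The largest
translation invariant subspace of $X$ is $L_E$, where $E$ is a
(possibly empty) union of unit discs. Moreover $G=G^0\oplus G'$, where

1) $G^0$ has an orthonormal basis $g_C$, indexed by the unit discs
$C\subset E$, such that $|\wh g_C|$ is the indicator of $C$;

2) $G'$ is orthogonal to $L_E$ and depends only on $X$, not on $G$.}

\proof Let $X(c)$ be the set of $f$ with $T_bf\in X$ for all
$b\in\Lambda\cap[0,c]$, and let $G_1=\{g\in G:T_1g\in G\}$. By Lemma 2,
$$
X(1)=[G_1],\qquad\bigcap_{c<1}X(c)=[G_1]\oplus(G\ominus G_1).
$$
Thus $[G_1]$ and $G\ominus G_1$ depend only on $X$, and $[G_1]$
contains every translation invariant subspace of $X$. Repeating this
with $G_1$ in place of $G$ we get a chain
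$G\supset G_1\supset G_2\supset\dots$. Put $G^0=\bigcap G_n$. Then
$G'=G\ominus G^0$ depends only on $X$, and $[G^0]=\bigcap[G_n]$
contains every translation invariant subspace of $X$.

We have $T_1G^0\subset G^0$. The positive integers are dense in $Z_p$,
so $G^0$ is invariant under the compact group $Z_p$. It is therefore
the orthogonal sum of its intersections with the eigenspaces $L_C$ of
this group, where $C$ runs over the unit discs. A unit vector
$g\in G^0\cap L_C$ satisfies
$\int_C|\wh g|^2\chi(a\xi)d\xi=\delta_{a0}$ for $a\in I_p$. Hence
$|\wh g|=1$ on $C$ and $[g]=L_C$. So each intersection has dimension at
most one, and $[G^0]=L_E$, where $E$ is the union of the discs with
nonzero intersection. The lemma follows.

\bigskip

Let $\psi_1,\dots,\psi_r$ generate a wavelet basis and let $Y$ be their
span. Put
$$
V=\bigoplus_{j<0}A^j[Y],\qquad Y_+=\bigoplus_{j\ge0}\cS^jY,
$$
so that $Y_+$ is admissible and $V^\perp=[Y_+]$. Let $P$ be the
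projection onto $V$, and
$$
w(\xi)=\sum_\nu|\wh\psi_\nu(\xi)|^2,\qquad N(\xi)=\sum_{j<0}w(p^j\xi).
$$
The function $N$ is an analogue of the spectral function of \cite{BR}.
Clearly
\begin{equation}\label{N}
N(p\xi)=N(\xi)+w(\xi),\qquad\int N(\xi)d\xi=\frac r{p-1}.
\end{equation}

\stat{Lemma 4}{The sequence $N(p^n\xi)$ increases to $1$. For every
unit disc $C$,
\begin{equation}\label{proj}
\|Pf\|^2=\int|\wh f(\xi)|^2N(\xi)d\xi,\qquad f\in L_C .
\end{equation}
Moreover $N>0$ on $Z_p$.}

\proof Split a disc $B_0\not\ni0$ into discs $B$ of radius $p^{-n}$.
For each $B$ write the Parseval identity in the basis (\ref{system})
for the function whose Fourier transform is the indicator of $B$, and
add these identities. The sets $p^jB_0$ are disjoint, so Lemma 1 gives
$$
0\le\int_{B_0}\Bigl(1-\sum_{j\ge-n}w(p^j\xi)\Bigr)d\xi\le p^{-n}r .
$$
Hence the Calder\'on identity $\sum_{j\in{\bf Z}}w(p^j\xi)=1$ holds,
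which is the first statement. For $f\in L_C$ formula (\ref{pars}) gives
$\|f-Pf\|^2=\int|\wh f|^2\sum_{j\ge0}w(p^j\xi)d\xi$, and (\ref{proj})
follows.

Suppose that $N=0$ on a set $U\subset Z_p$ of positive measure. By
(\ref{proj}) the translation invariant space $L_U$ lies in
$V^\perp=[Y_+]$. By Lemma 3 so does $L_{Z_p}$. Then $N=0$ on all of
$Z_p$, contrary to $N(p^n\xi)\to1$.

\bigskip

The main step is the following lemma on matrix functions with a
spectral gap.

\stat{Lemma 5}{Let $H$ be a bounded measurable function on $Z_p$ whose
values are $(p-1)\times(p-1)$ matrices of rank at most one. Suppose
that
\begin{equation}\label{gap}
\int_{Z_p}H(\xi)\chi(b\xi)d\xi=\delta_{b0}I,\qquad
b\in\Lambda,\quad|b|<1/p .
\end{equation}
Then $\tr H$ is constant on each coset of $pZ_p$.}

\proof 1) We first pass to the real line. For $\xi\in Z_p$ consider the
periodic matrix distribution
$$
\omega_\xi(x)=\sum_{n\in{\bf Z}}(H(\xi+n)-I)e^{-2\pi inx},\qquad
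x\in{\bf R}.
$$
Let $\varphi\in C_c^\infty(-1/p,1/p)$ and
$b\in\Lambda\cap[-1/2,1/2)$. Summing the Fourier series of $\varphi$ at
the point $b$ and using (\ref{gap}), we get
$$
\int_{Z_p}\langle\omega_\xi,\varphi\rangle\chi(-b\xi)d\xi=
\varphi(b)\int_{Z_p}(H(\xi)-I)\chi(-b\xi)d\xi=0 .
$$
These $b$ give all characters of $Z_p$. Taking a countable dense family
of $\varphi$, we see that $\omega_\xi$ vanishes on $(-1/p,1/p)$ for
almost every $\xi$. Fix such a $\xi$. Then $\omega_\xi$ is the
periodization of a distribution $\mu$ supported in $[1/p,1-1/p]$.
For a compactly supported distribution $u$ let
$\widetilde u(t)=\langle u,e^{2\pi itx}\rangle$, an entire function.
Put $R=\delta I+\mu$, where $\delta$ is the Dirac measure at $0$. Then
$$
\widetilde R(n)=H(\xi+n),\qquad n\in{\bf Z}.
$$

2) Put $d=p-1$. For $1\le l\le d$ let $s_l$ denote the sum of the
principal $l\times l$ minors, computed in the commutative convolution
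algebra of compactly supported distributions. We claim that
\begin{equation}\label{supports}
s_l(\mu)=0\ \mbox{ on }(-\infty,l/p),\qquad
s_l(R)=0\ \mbox{ on }(1-l/p,1).
\end{equation}
The first statement follows from the support of $\mu$. The distribution
$s_l(R)$ is supported in $[0,l-l/p]$. Since $\widetilde R(n)$ has rank
at most one, every $l\times l$ minor of $\widetilde R(t)$ vanishes at
each integer to order at least $l-1$.

Let $u$ be supported in $[0,L]$, $L\ge1$, with $\widetilde u=0$ on
${\bf Z}$. Its periodization is zero, so
$$
u_1=\sum_{k\ge0}u(\cdot-k)=-\sum_{k<0}u(\cdot-k)
$$
is supported in $[0,L-1]$. Also $u_1=u$ on $(-\infty,1)$ and
$\widetilde u(t)=(1-e^{2\pi it})\widetilde u_1(t)$. Applying this
$l-1$ times, we find that $s_l(R)$ agrees on $(-\infty,1)$ with a
distribution supported in $[0,1-l/p]$. This proves (\ref{supports}).

3) Let $0\le i\le d$ and $\varphi\in C_c^\infty(i/p,(i+1)/p)$. Consider
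the polynomial
$$
q(z)=\langle\det(z\delta I+\mu),\varphi\rangle=
\langle\det((z-1)\delta I+R),\varphi\rangle .
$$
Since $\varphi(0)=0$, formula (\ref{supports}) gives
$$
q(z)=\sum_{l=1}^{i}z^{d-l}\langle s_l(\mu),\varphi\rangle=
\sum_{l=1}^{d-i}(z-1)^{d-l}\langle s_l(R),\varphi\rangle .
$$
So $q$ has degree less than $d$ and is divisible by $z^{d-i}(z-1)^i$.
Hence $q=0$. In particular its coefficient
$\langle\tr\mu,\varphi\rangle$ at $z^{d-1}$ is zero.

Thus $\tr R$ is supported in $\{0,1/p,\dots,d/p\}$, and
$$
\tr H(\xi+n)=\sum_{k=0}^{d}q_k(n)e^{2\pi ikn/p}
$$
with polynomials $q_k$. On each residue class modulo $p$ this is a
bounded polynomial in $n$, hence a constant. So
$\tr H(\xi+p)=\tr H(\xi)$ almost everywhere. Since $p{\bf Z}$ is dense
in $pZ_p$ and translation is continuous in $L^2$, the lemma is proved.

\stat{Theorem 6}{Every wavelet basis of $L^2(Q_p)$ has rank
$r\ge p-1$. Functions $\psi_1,\dots,\psi_{p-1}\in L^2(Q_p)$ generate a
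wavelet basis if and only if
\begin{equation}\label{unique}
\psi_\nu=\sum_{k=1}^{p-1}u_{\nu k}M\theta_k
\end{equation}
for a unitary matrix $(u_{\nu k})$ and a phase multiplier $M$. In
particular, every wavelet basis of rank $p-1$ consists of
eigenfunctions of the Vladimirov operator:
$$
D^\alpha A^jT_a\psi_\nu=p^{\alpha(1+j)}A^jT_a\psi_\nu .
$$}

\proof The functions (\ref{unique}) generate a wavelet basis because
the $\theta_k$ do.

Consider any wavelet basis of rank $r$. By Lemma 4 the rule
$J(\sqrt N\,\wh f)=Pf$, $f\in L_{Z_p}$, defines an isometry on a dense
subspace of $L^2(Z_p)$. Extend it to an isometry $J:L^2(Z_p)\to V$.
For $g\in V$ we have $\langle g,Pf\rangle=\langle\wh g,\wh f\rangle$,
so $J^*g=\wh g/\sqrt N$ on $Z_p$. For $g=A^jT_a\psi_\nu$ with $j<0$ the
inequality $\|J^*g\|\le1$ reads
\begin{equation}\label{count}
\int_{Z_p}\frac{|\wh\psi_\nu(p^j\xi)|^2}{N(\xi)}d\xi\le p^j .
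\end{equation}
Summing over $\nu$ and $j<0$ we get $1\le r/(p-1)$.

Now let $r=p-1$. Then all inequalities (\ref{count}) are equalities.
So the range of $J$ contains a basis of $V$, and $J$ is unitary. Put
$$
y_\nu(\xi)=(J^*A^{-1}\psi_\nu)(\xi)=
\frac{p^{1/2}\wh\psi_\nu(\xi/p)}{\sqrt{N(\xi)}} .
$$
The functions $J^*A^{-1}T_a\psi_\nu=\chi(a\xi/p)y_\nu(\xi)$,
$a\in I_p$, are orthonormal in $L^2(Z_p)$. This is condition
(\ref{gap}) for the matrix $H=(y_\nu\overline{y_{\nu'}})$. The matrix
is positive semidefinite, has rank at most one, and by (\ref{N})
$$
\tr H(\xi)=p\Bigl(1-\frac{N(\xi/p)}{N(\xi)}\Bigr)\le p .
$$
By Lemma 5 the trace is constant on $pZ_p$. So $N(\xi)=\kappa N(p\xi)$
on $Z_p$ with a constant $\kappa$. Since $N(p^n\xi)\to1$, we get
$\kappa=1$ and $N=1$ on $Z_p$. But $\int N=1$, so $N=\Omega$, and $w$
is the indicator of the sphere $S=\{|\xi|_p=p\}$. This gives the
eigenvalues.

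We have $A^j[Y]\subset L_{p^{-j}S}$ for all $j$, so completeness gives
$[Y]=L_S$. By Lemma 3 the space $Y$ has an orthonormal basis $g_k$ with
$|\wh g_k|=\wh\theta_k$. Put $\tau=\sum_k\wh g_k$ on $S$ and extend it
by $\tau(p\xi)=\tau(\xi)$. The corresponding phase multiplier satisfies
$M\theta_k=g_k$, which proves (\ref{unique}).

\section{Multiresolution bases}

We say that $\psi_1,\dots,\psi_r$ generate a {\it multiresolution
basis} if they generate a wavelet basis and $V=[F]$ for some admissible
$F$. The elements $\phi_i$ of an orthonormal basis of $F$ are the
scaling functions. Nothing is assumed about their number, support or
regularity. By (\ref{pars}), (\ref{N}) and (\ref{proj}),
\begin{equation}\label{dim}
N=\sum_i|\wh\phi_i|^2,\qquad r=(p-1)\dim F .
\end{equation}

Regard $L^2(Z_p)$ as a subspace of $L^2(Q_p)$; all its closed subspaces
are admissible. Call $F\subset L^2(Z_p)$ {\it refinable} if it is finite
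dimensional, contains $\Omega$, and is invariant under the $p$ maps
$$
f(x)\mapsto f(k+px),\qquad x\in Z_p,\quad k=0,\dots,p-1 .
$$
The last condition means that $F\subset\cS F$. On the real interval the
construction of wavelets from such spaces is due to Alpert \cite{Al}
and to Micchelli and Xu \cite{MX}; for the related subspaces of
representations of the Cuntz relations see \cite{BEJ}. We show that on
$Q_p$ this construction gives every multiresolution basis.

\stat{Theorem 7}{For $\psi_1,\dots,\psi_r\in L^2(Q_p)$ the following
are equivalent.

1) The $\psi_\nu$ generate a multiresolution basis.

2) The $\psi_\nu$ generate a wavelet basis, and for some phase
multiplier $M$ all $M\psi_\nu$ are supported in $Z_p$.

3) For some phase multiplier $M$ and some refinable $F$, the functions
$M\psi_\nu$ form an orthonormal basis of $\cS F\ominus F$.

The same $M$ serves in 2) and 3).}

\proof Phase multipliers preserve property 1), so in the first two
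steps we may take $M=1$.

$3)\Rightarrow1)$. We have $A[F]=[F]\oplus[Y]$. The increasing spaces
$A^j[F]$ contain $A^j[\Omega]=L_{p^{-j}Z_p}$, so their union is dense.
By (\ref{trivial}) their intersection is zero. Hence
$L^2(Q_p)=\bigoplus_jA^j[Y]$ and $V=[F]$.

$2)\Rightarrow3)$. Here $Y_+\subset L^2(Z_p)$. Put
$F=L^2(Z_p)\ominus Y_+$. Then $V=[F]$, and $\dim F<\infty$ by
(\ref{dim}). From $\cS L^2(Z_p)=L^2(Z_p)$ and $Y_+=Y\oplus\cS Y_+$ we
get $\cS F=F\oplus Y$. By (\ref{dim}), on $Z_p$ the function $N$ is the
constant $\sum_i|\langle\phi_i,\Omega\rangle|^2$. By Lemma 4 this
constant is $1$, so $\Omega\in F$.

$1)\Rightarrow2)$. Apply Lemma 3 to $V=[F]$. It gives
$F=F^0\oplus F'$ and a set $E$, which is a finite union of unit discs
by (\ref{dim}). The largest translation invariant subspace of
$$
AV=[F\oplus Y]=[\cS F]
$$
is $L_{p^{-1}E}$, and $E\subset p^{-1}E$ because $V\subset AV$. This
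subspace contains $\cS F^0$ and is orthogonal to $\cS F'$. So
$(\cS F)'=\cS F'$, and by Lemma 3 also $(F\oplus Y)'=\cS F'$. The space
$(F\oplus Y)^0$ has the basis $g_C$, $C\subset p^{-1}E$, and the $g_C$
with $C\subset E$ span $F^0$. Therefore
\begin{equation}\label{split}
F'\oplus Y=\cS F'\oplus
{\rm span}\{g_C:\ C\subset p^{-1}E\setminus E\}.
\end{equation}

We check that $E$ is not empty. Otherwise $F\subset\cS F$, and the
column $\Phi=(\phi_i)$ satisfies $\Phi=\sum_kB_kT_kA\Phi$ with matrices
$B_k$ such that $\sum_kB_kB_k^*=I$. The matrix $B=p^{-1/2}\sum_kB_k$ is
a contraction, and $\wh\Phi(\xi)=B^n\wh\Phi(p^n\xi)$ on $Z_p$. A finite
dimensional contraction is the orthogonal sum of a unitary operator and
an operator whose powers tend to zero. Since $|\wh\Phi|^2=N\le1$, the
values of $\wh\Phi$ on $Z_p$ lie in the unitary part. So
$N(\xi)=N(p^n\xi)$ on $Z_p$, and $N=1$ there. By (\ref{proj}) we get
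$L_{Z_p}\subset V$, a contradiction.

Since $E$ is a nonempty union of unit discs and $pE\subset E$, it
contains $Z_p$. It is also bounded. So the dilates of
$p^{-1}E\setminus E$ by powers of $p$ form a partition of
$Q_p\setminus\{0\}$. Hence there is a phase multiplier $M$ with
$\tau=\overline{\wh g_C}$ on each $C\subset p^{-1}E\setminus E$. After
applying $M$ to (\ref{split}) we may assume that these $\wh g_C$ are
indicators.

We claim that the Fourier transforms of the elements of $F'\oplus Y$
are constant on each unit disc in $p^{-n}Z_p$, for every $n\ge0$. For
$n=0$ they vanish on $Z_p$, since $F'\oplus Y\perp L_E$. The Fourier
transform of an element of $\cS F'$ is
$\sum_k\chi(k\xi)\wh f_k(p\xi)$ with $f_k\in F'$, so (\ref{split})
gives the step from $n$ to $n+1$. Thus the $\wh\psi_\nu$ are constant
on all unit discs, that is, the $\psi_\nu$ are supported in $Z_p$.

\stat{Corollary 8}{Every wavelet basis with compactly supported
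generators is generated by an orthonormal basis of $\cS F\ominus F$ for
a refinable $F$. The number of the original generators is divisible by
$p-1$.}

\proof Let the $\psi_\nu$ be supported in $p^{-n}Z_p$, $n\ge0$. The
$p^nr$ functions $T_iA^n\psi_\nu$, $0\le i<p^n$, are supported in
$Z_p$. As observed in \cite{ES}, they generate the same basis, because
$A^jT_aT_iA^n=A^{j+n}T_{(a+i)/p^n}$. Apply Theorem 7 with $M=1$. By
(\ref{dim}) the number $p-1$ divides $p^nr$, and so it divides $r$.

\bigskip

Consider the change of variable
$$
\rho:Q_p\to{\bf R}_+,\qquad
\rho\Bigl(\sum_ix_ip^i\Bigr)=\sum_ix_ip^{-i-1},\quad x_i=0,\dots,p-1 .
$$
By \cite[Section 3]{Koz} it is Lipschitz, maps discs onto intervals,
maps $I_p$ bijectively onto $\{0,1,2,\dots\}$, and
$\Psi\mapsto\Psi\circ\rho$ is a unitary map of $L^2({\bf R}_+)$ onto
$L^2(Q_p)$. If $\Psi$ is supported in $[0,1]$, then
$\psi=\Psi\circ\rho$ is supported in $Z_p$ and
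$$
A^jT_a\psi(x)=p^{j/2}\Psi(p^j\rho(x)-\rho(a)).
$$
Thus, up to a phase multiplier, the multiresolution bases of $L^2(Q_p)$
are exactly the images of the wavelet bases of $L^2({\bf R}_+)$ with
dilation $p$ and generators supported in $[0,1]$. The multiwavelets of
Alpert \cite{Al} now show that Theorem 6 is special to rank $p-1$.

\stat{Theorem 9}{For every $n\ge2$ there is a wavelet basis of rank
$n(p-1)$ whose generators are Lipschitz functions supported in $Z_p$
and are not all band--limited. It is not a basis of eigenfunctions of
$D^\alpha$.}

\proof On $Z_p$ we have $\rho(k+px)=(k+\rho(x))/p$. So the span $F$ of
the restrictions of $1,\rho,\dots,\rho^{n-1}$ to $Z_p$ is refinable. By
Theorem 7 an orthonormal basis of $Y=\cS F\ominus F$ generates a
wavelet basis of rank $n(p-1)$. On each disc $k+pZ_p$ an element of $Y$
is a polynomial in $\rho$, so it is Lipschitz. If it is band--limited,
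it is locally constant, and these polynomials are constants. Such
elements of $Y$ are orthogonal to $\Omega$, so they form a space of
dimension at most $p-1<\dim Y$. Finally, the Fourier transform of an
eigenfunction of $D^\alpha$ is supported on a sphere, so every
eigenfunction is band--limited.

\bigskip

\noindent{\bf Remark}.\quad The modifications of the Haar basis in
\cite{ES} are obtained from the families (\ref{unique}) by repeating
two operations: a unitary change of generators, and a change of
generators which keeps the set (\ref{system}). Both preserve
band--limitedness. So the bases of Theorem 9 are not such
modifications, and without the band--limited hypothesis the question of
\cite{ES} has a positive answer.

Both operations also preserve compact support and commute with phase
multipliers. So a wavelet basis is the image of a compactly supported
one under a phase multiplier in three cases: when it is band--limited
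(by \cite{ES}), when its rank is $p-1$ (Theorem 6), and when it is a
multiresolution basis (Theorem 7). We have not been able to decide
whether this holds for every wavelet basis. In particular, for odd $p$
we do not know whether the rank is always divisible by $p-1$.

\section{Orthogonal scaling functions}

A function $\phi\in L^2(Q_p)$ is an {\it orthogonal scaling function}
\cite{SS}, \cite{AES} if the $T_a\phi$, $a\in I_p$, are orthonormal and
the spaces $A^j[\phi]$ increase and have dense union. Their
intersection is zero by (\ref{trivial}). These spaces form a
multiresolution analysis, which is the Haar analysis if
$[\phi]=L_{Z_p}$. In contrast to Section 3, the existence of wavelets
is not assumed here.

If $(c_b)$ is square summable and supported in a bounded interval of
$\Lambda$, the series $\sum_bc_b\chi(b\xi)$ converges in $L^2$ on every
disc, since its terms are orthogonal on all large discs.

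\stat{Lemma 10}{Let $p$ be odd. There is a square summable family
$(c_b)$, supported in $\Lambda\cap[0,p-1]$, such that
\begin{equation}\label{filter}
\sum_bc_{b+a}\overline{c_b}=\delta_{a0},\qquad a\in\Lambda,\quad|a|<1,
\end{equation}
and such that $m(\xi)=p^{-1/2}\sum_bc_b\chi(b\xi)$ satisfies
\begin{equation}\label{mask}
\frac12\le|m|^2<1\ \mbox{ on }Z_p,\qquad
\sum_{n\ge0}\mathop{\rm ess\,sup}_{p^nZ_p}\,(1-|m|^2)<\infty .
\end{equation}}

\proof We work on the solenoid
$\Sigma=(Q_p\times{\bf R})/\{(b,-b):b\in\Lambda\}$. It is a compact
connected group with characters $e_b(\xi,t)=\chi(b\xi)e^{2\pi ibt}$,
$b\in\Lambda$. Its Haar measure is the product measure on the
fundamental domain $Z_p\times[0,1)$. The spectrum of
$u=\sum u_be_b\in L^2(\Sigma)$ is the set of $b$ with $u_b\ne0$. If it
is bounded, put $u^\flat(\xi)=\sum u_b\chi(b\xi)$.

1) For $|z|=1$ put
$$
\Gamma(z)=\Bigl|\frac1p\sum_{k=0}^{p-1}z^k\Bigr|^2,\qquad
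q(z)=-\sum_{k=1}^{(p-1)/2}z^k .
$$
At the zeros of $\Gamma$ we have $\re q=1/2$. Choose $\beta\in(0,1)$ so
small that $\re(q(z)\lambda)\ge0$ for $z$ near these zeros and all
$\lambda$ in the convex set
$\Delta=\{|\lambda|\le1,\ |\arg\lambda|\le\pi\beta/2\}$. Then for a
small $\varepsilon>0$
\begin{equation}\label{positive}
\Gamma(z)+\varepsilon\re(q(z)\lambda)\ge\Gamma(z)/2,\qquad
|z|=1,\quad\lambda\in\Delta .
\end{equation}

2) Using the principal branch of the power, put
$$
u=\Bigl(1+\sum_{n\ge1}n^{-2}(1-e_{p^{-n}})^{-\beta}\Bigr)^{-1}.
$$
The series converges absolutely in $L^1(\Sigma)$, and its terms lie in
the sector $|\arg\lambda|\le\pi\beta/2$. So $u\in\Delta$, $\re u>0$,
and for each $n$
\begin{equation}\label{small}
|u|\le\frac{n^2|1-e_{p^{-n}}|^\beta}{\cos(\pi\beta/2)} .
\end{equation}
Truncating the series at $n$ gives a bounded analytic function of
$e_{p^{-n}}$, and these functions tend to $u$ boundedly. Hence the
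spectrum of $u$ lies in $[0,\infty)$.

Let $K(s)=(\sin\pi s/\pi s)^2$ and
$v(\xi,t)=\int u(\xi,t-s)K(s)ds$. Then $v\in\Delta$ and
$v_b=\max(1-|b|,0)u_b$, so the spectrum of $v$ lies in $[0,1]$. Also
$$
v^\flat(\xi)=\int_{\bf R}u(\xi,-s)K(s)ds,\qquad\xi\in Z_p,
$$
since both sides are bounded linear maps of $u\in L^2(\Sigma)$ into
$L^2(Z_p)$ which agree on characters. Thus $v^\flat\in\Delta$ and
$\re v^\flat>0$ on $Z_p$. For $\xi\in p^nZ_p$ we have
$|1-e_{p^{-n}}(\xi,-s)|\le2\pi p^{-n}|s|$, and
$\int|s|^\beta K(s)ds<\infty$. So (\ref{small}) gives
\begin{equation}\label{decay}
|v^\flat|\le{\rm const}\cdot n^2p^{-n\beta}\quad\mbox{on }p^nZ_p,
\qquad n\ge1 .
\end{equation}

3) Put $g=\Gamma(e_1)+\varepsilon\re(q(e_1)v)$. The spectrum of
$q(e_1)v$ lies in $[1,(p+1)/2]\subset[1,p-1]$; here we use $p\ge3$. So
$g_a=\delta_{a0}/p$ for $|a|<1$, and $g_a=0$ for $|a|>p-1$. The
function $g$ is bounded. By (\ref{positive}) it is nonnegative and
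$\log g$ is integrable.

We use the factorization theorem of Helson and Lowdenslager \cite{HL},
\cite[Sections 8.4, 8.5]{Ru}. Let $H^2$ be the space of functions in
$L^2(\Sigma)$ with spectrum in $[0,\infty)$. If $g\ge0$ and both $g$ and
$\log g$ are integrable, then $g=|h|^2$ for an outer function
$h\in H^2$, that is, one for which the $he_b$, $b\ge0$, are total in
$H^2$.

For $b>p-1$ and $b'\ge0$ we have
$\langle he_{b'},he_{-b}\rangle=\int ge_{b+b'}=0$. So $he_{-b}$ is
orthogonal to $H^2$, which contains $1$, and $h_b=0$. Put
$c_b=p^{1/2}h_b$. Then $\sum_bc_{b+a}\overline{c_b}=pg_a$, which gives
(\ref{filter}). The functions $|m|^2$ and $g^\flat$ have the same
Fourier coefficients on every large disc, so they are equal. On $Z_p$
this reads
$$
|m|^2=1-\varepsilon\,\frac{p-1}2\,\re v^\flat .
$$
Now (\ref{mask}) follows from (\ref{positive}) at $z=1$, from
$\re v^\flat>0$, and from (\ref{decay}).

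\stat{Theorem 11}{For $p=2$ every orthogonal scaling function generates
the Haar analysis. For every odd $p$ there is an orthogonal scaling
function which does not. An analysis other than the Haar one has no
wavelets: the space $A[\phi]\ominus[\phi]$ is not of the form $[Y]$.}

\proof If the $T_a\phi$ are orthonormal, put $N=|\wh\phi|^2$. By
(\ref{pars}), for a unit disc $C$ and $j\ge0$ the projection of
$f\in L_C$ onto $A^j[\phi]$ has squared norm
$\int|\wh f|^2N(p^j\xi)d\xi$. So if the spaces $A^j[\phi]$ increase,
their union is dense exactly when $N(p^j\xi)\to1$.

1) Let $p=2$. Write $f=A^{-1}\phi=\sum_{a\in I_p}\gamma_aT_a\phi$. The
functions $T_bf$, $b\in\Lambda\cap[0,1/2)$, are orthonormal and lie in
$[\phi]$. By Lemma 2, either $T_1\phi\in{\bf C}\phi$ or $\gamma_a=0$
for all $a>1/2$.

In the first case $\wh\phi$ is supported in one unit disc, which is
$Z_2$ because $N(2^j\xi)\to1$. In the second case orthonormality gives
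$\sum_a\gamma_{a+b}\overline{\gamma_a}=0$ for $0<|b|<1/2$. So the
function $|\sum_a\gamma_a\chi(a\xi)|^2$ on $Z_2$ is a combination of
$1$ and $\chi(\xi/2)$, and is constant on $2Z_2$. Taking the Fourier
transform of $f$ we get $N(\xi)=\kappa N(2\xi)$ on $Z_2$. As before
$\kappa=1$ and $N=1$ on $Z_2$, so $N=\Omega$. In both cases
$\phi\in L_{Z_2}$, and $[\phi]=L_{Z_2}$ as in the proof of Lemma 3.

2) Let $p$ be odd, and take $c_b$ and $m$ from Lemma 10. By
(\ref{mask}) the product $N(\xi)=\prod_{j\ge0}|m(p^j\xi)|^2$ converges,
$N(p^n\xi)\to1$, and $\eta\le N<1$ on $Z_p$ for some $\eta>0$. Put
$\wh\phi=\sqrt N$ on the sphere $|\xi|_p=1$ and extend it by
$$
\wh\phi(\xi)=m(\xi)\wh\phi(p\xi).
$$
This is possible because $m\ne0$ on $Z_p$, and it gives
$|\wh\phi|^2=N$.

Orthonormality follows by the argument of Mallat and Cohen, see
\cite[Chapter 6]{Da}. Put $\phi_0=\Omega$ and
$\phi_{n+1}=\sum_bc_bT_bA\phi_n$. For $a\in I_p$ and $0\le b\le p-1$
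we have $a+b\in pI_p$. So by (\ref{filter}) and induction the
$T_a\phi_n$, $a\in I_p$, are orthonormal for each $n$. Further,
$$
|\wh\phi_n(\xi)|^2=\Omega(p^n\xi)\prod_{j=0}^{n-1}|m(p^j\xi)|^2
\le N(\xi)/\eta ,
$$
and these functions tend to $N$. By Fatou's lemma $N$ is integrable.
By dominated convergence $\int N(\xi)\chi(a\xi)d\xi=\delta_{a0}$ for
$a\in\Lambda$, $|a|<1$. Thus the $T_a\phi$ are orthonormal.

Comparing Fourier transforms we get $\phi=\sum_bc_bT_bA\phi$. Hence
$T_a\phi\in A[\phi]$ for $a\in I_p$, and the spaces $A^j[\phi]$
increase. Their union is dense since $N(p^n\xi)\to1$. Finally
$\|\phi\|=1$ and $|\wh\phi|<1$ on $Z_p$, so $\phi\notin L_{Z_p}$.

3) Suppose that $A[\phi]\ominus[\phi]=[Y]$, and let $\psi_\nu$ be an
orthonormal basis of $Y$. By (\ref{pars}),
$\sum_\nu|\wh\psi_\nu(\xi)|^2=N(p\xi)-N(\xi)$. Integrating, we get
$\dim Y=p-1$. So the $\psi_\nu$ generate a wavelet basis of rank $p-1$
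with $V=[\phi]$. By Theorem 6 we have $V=L_{Z_p}$, and the analysis is
the Haar one.

\end{document}
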